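\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
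\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short derivation of Gibbs measures for the focusing NLS]{A short microscopic derivation of Gibbs measures for the 1D focusing cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rout and Sohinger proved that the mass-truncated Gibbs measure of the focusing cubic nonlinear Schr\"odinger equation on the circle, together with its time-dependent correlation functions, is a limit of many-body quantum Gibbs states. We give a short proof of their results for bounded, integrable and delta interactions. The free Gibbs state is an average of coherent states, and these are approximate eigenvectors of the interaction. Hence the interaction almost commutes with the free state, and one application of Duhamel's formula factorises the interacting state in trace norm. No series expansion, entropy inequality or de Finetti theorem is needed, and the cut-off may be sharp.
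\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
Let $\T=\R/\Z$ and $\mfh=L^2(\T;\C)$. Fix $\kappa>0$ and put $h:=-\Delta+\kappa$. The cubic \emph{nonlinear Schr\"odinger equation} (NLS) with interaction potential $w$ is
\begin{equation}\label{NLS}
i\partial_t u=hu+(w*|u|^2)\,u\,.
\end{equation}
Its energy $H(u)=\langle u,hu\rangle+\frac12\langle |u|^2,w*|u|^2\rangle$ need not be bounded below when $w$ has no sign. The \emph{Gibbs measure} is therefore defined with a cut-off $f$ in the mass; formally, it is proportional to $e^{-H(u)}f(\|u\|^2)\,du$. We are concerned with obtaining this measure from the equilibrium states of a Bose gas.

\begin{assumption}[The interaction potential]\label{ass_w}
The potential $w$ and its approximations $w^\eps\in L^\infty(\T)$ are real and even, and one of the following holds.
\begin{itemize}
\item[(i)] $w\in L^1(\T)$, and $w^\eps\to w$ in $L^1(\T)$ as $\eps\to0$.
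\item[(ii)] $w=-\delta$, and $w^\eps(x)=\eps^{-1}U(x/\eps)$ for $|x|\leq\frac12$ and $\eps\in(0,1)$. Here $U$ is continuous, even and supported in $[-\frac12,\frac12]$, with $\int dx\,U=-1$.
\end{itemize}
\end{assumption}

\begin{assumption}[The cut-off]\label{ass_f}
The Borel function $f:[0,\infty)\to[0,1]$ is continuous almost everywhere, has positive integral, and vanishes on $[K,\infty)$ for some $K\geq1$.
\end{assumption}

As in \cite{RS}, the time-dependent results refer to the flow $S_t$ of \eqref{NLS} given by Bourgain's well-posedness theory \cite{Bou93}. For $u_0\in\mfh$, the function $t\mapsto S_tu_0$ is the mild solution in $C(\R;\mfh)\cap L^4_{\mathrm{loc}}(\R\times\T)$ with initial value $u_0$. It depends continuously on $u_0$, and $\|S_tu_0\|=\|u_0\|$.

\subsection{The classical problem}
The operator $h$ has eigenfunctions $e_k(x)=e^{2\pi ikx}$ and eigenvalues $\lambda_k=4\pi^2k^2+\kappa$, where $k\in\Z$. Let $(\omega_k)_{k\in\Z}$ be independent, each with density $\pi^{-1}e^{-|\omega|^2}$ on $\C$. We write $\mu$ for their joint law and $\E$ for the expectation. The \emph{free field}, its \emph{mass} and its \emph{interaction} are
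\begin{equation*}
\varphi:=\sum_{k\in\Z}\frac{\omega_k}{\sqrt{\lambda_k}}\,e_k\,,\qquad
\cN:=\|\varphi\|^2\,,\qquad
\cW:=\frac12\bigl\langle|\varphi|^2,w*|\varphi|^2\bigr\rangle\,.
\end{equation*}
These are almost surely well defined, because $\E\|\varphi\|_{L^4}^4=2(\Tr h^{-1})^2<\infty$. The \emph{Gibbs weight}, \emph{partition function} and \emph{classical state} are
\begin{equation*}
F:=e^{-\cW}f(\cN)\,,\qquad z:=\E[F]\,,\qquad \rho(X):=z^{-1}\,\E[FX]\,.
\end{equation*}
We check that $0<z<\infty$ in Sections \ref{sec_aux} and \ref{sec_unbounded}.

Let $\mfh^{(p)}$ be the symmetric subspace of $\mfh^{\otimes p}$. For a bounded operator $\xi$ on $\mfh^{(p)}$, set
\begin{equation*}
\Theta(\xi):=\langle\varphi^{\otimes p},\xi\,\varphi^{\otimes p}\rangle\,,\qquad
\Psi^t\Theta(\xi):=\bigl\langle(S_t\varphi)^{\otimes p},\xi\,(S_t\varphi)^{\otimes p}\bigr\rangle\,.
\end{equation*}
The \emph{classical $p$-particle correlation function} is $\gamma_p:=\rho\bigl(\proj{\varphi^{\otimes p}}\bigr)$.

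\subsection{The quantum problem}
Let $b^*(g)$ and $b(g)$ be the creation and annihilation operators on the Fock space $\cF=\bigoplus_{n\geq0}\mfh^{(n)}$. For $\tau\geq1$, the rescaled fields $\varphi^*_\tau:=\tau^{-1/2}b^*$ and $\varphi_\tau:=\tau^{-1/2}b$ satisfy
\begin{equation}\label{CCR}
[\varphi_\tau(g),\varphi^*_\tau(g')]=\tau^{-1}\langle g,g'\rangle\,.
\end{equation}
An operator $\xi$ on $\mfh^{(p)}$ with kernel $\xi(\mathbf{x};\mathbf{y})$ has the \emph{lift}
\begin{equation}\label{lift}
\Theta_\tau(\xi):=\int d\mathbf{x}\,d\mathbf{y}\,\xi(\mathbf{x};\mathbf{y})\,
\varphi_\tau^*(x_1)\cdots\varphi_\tau^*(x_p)\,\varphi_\tau(y_1)\cdots\varphi_\tau(y_p)\,.
\end{equation}
For bounded $w$, the rescaled particle number, the free Hamiltonian and the interaction act on $\mfh^{(n)}$ as
\begin{equation*}
\cN_\tau=\frac n\tau\,,\qquad H_{\tau,0}=\frac1\tau\sum_{j=1}^nh_j\,,\qquad
\cW_\tau=\frac1{\tau^2}\sum_{1\leq i<j\leq n}w(x_i-x_j)\,.
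\end{equation*}
If $W$ is multiplication by $w(x_1-x_2)$ on $\mfh^{(2)}$, then $\cW_\tau=\frac12\Theta_\tau(W)$ and $\cW=\frac12\Theta(W)$. Put $H_\tau:=H_{\tau,0}+\cW_\tau$ and $Z_{\tau,0}:=\Tr_{\cF}e^{-H_{\tau,0}}$. The \emph{relative partition function} and the \emph{quantum state} are
\begin{equation*}
\cZ_\tau:=\frac{\Tr\bigl(e^{-H_\tau}f(\cN_\tau)\bigr)}{Z_{\tau,0}}\,,\qquad
\rho_\tau(\cA):=\frac{\Tr\bigl(\cA\,e^{-H_\tau}f(\cN_\tau)\bigr)}{\Tr\bigl(e^{-H_\tau}f(\cN_\tau)\bigr)}\,.
\end{equation*}
The last denominator is positive for large $\tau$, since $f$ is positive on some interval. The \emph{quantum $p$-particle correlation function} is the trace-class operator $\gamma_{\tau,p}$ on $\mfh^{(p)}$ such that $\Tr(\gamma_{\tau,p}\,\xi)=\rho_\tau(\Theta_\tau(\xi))$ for all bounded $\xi$. The time evolution is $\Psi^t_\tau\cA:=e^{it\tau H_\tau}\cA\,e^{-it\tau H_\tau}$.

A superscript $\eps$ on a classical or quantum object means that $w$ is replaced by $w^\eps$, both in the state and in the time evolution.

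\subsection{Statement of the results}

\subsubsection{The time-independent problem}
We denote the trace norm by $\|\cdot\|_1$.

\begin{theorem}[Convergence for $w\in L^\infty(\T)$]\label{thm_A}
Let $w\in L^\infty(\T)$ be real and even. Then, for every $p\geq1$,
\begin{equation*}
\lim_{\tau\to\infty}\|\gamma_{\tau,p}-\gamma_p\|_1=0\,,\qquad\lim_{\tau\to\infty}\cZ_\tau=z\,.
\end{equation*}
\end{theorem}

\begin{theorem}[Convergence for $w\in L^1(\T)$ and $w=-\delta$]\label{thm_B}
Under Assumption \ref{ass_w}, one can choose $\eps_\tau\to0$ so that, for every $p\geq1$,
\begin{equation*}
\lim_{\tau\to\infty}\|\gamma^{\eps_\tau}_{\tau,p}-\gamma_p\|_1=0\,,\qquad\lim_{\tau\to\infty}\cZ^{\eps_\tau}_\tau=z\,.
\end{equation*}
\end{theorem}

\subsubsection{The time-dependent problem}
Let $\bq=(t_i,\xi^i)_{i=1}^m$ be a list of times $t_i\in\R$ and bounded operators $\xi^i$ on $\mfh^{(p_i)}$. Its size is $|\bq|:=\max_i\max\{m,p_i,|t_i|,\|\xi^i\|\}$. The associated \emph{time-dependent correlation functions} are
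\begin{align*}
\cQ(\bq)&:=\rho\bigl(\Psi^{t_1}\Theta(\xi^1)\cdots\Psi^{t_m}\Theta(\xi^m)\bigr)\,,\\
\cQ_\tau(\bq)&:=\rho_\tau\bigl(\Psi_\tau^{t_1}\Theta_\tau(\xi^1)\cdots\Psi_\tau^{t_m}\Theta_\tau(\xi^m)\bigr)\,.
\end{align*}

\begin{theorem}[Convergence for $w\in L^\infty(\T)$]\label{thm_C}
Let $w\in L^\infty(\T)$ be real and even. Then $\cQ_\tau(\bq)\to\cQ(\bq)$ as $\tau\to\infty$ for every $\bq$, uniformly over lists of bounded size.
\end{theorem}

\begin{theorem}[Convergence for $w\in L^1(\T)$ and $w=-\delta$]\label{thm_D}
Under Assumption \ref{ass_w}, one can choose $\eps_\tau\to0$ so that $\cQ^{\eps_\tau}_\tau(\bq)\to\cQ(\bq)$ as $\tau\to\infty$ for every $\bq$, uniformly over lists of bounded size.
\end{theorem}

\begin{remark}
Two comments on the scope of these statements are in order.
\begin{enumerate}
\item For smooth $f$, they are the six theorems of Rout and Sohinger \cite[Theorems 1.4--1.6 and 1.10--1.12]{RS}. Assumption \ref{ass_f} also admits indicator functions of intervals, as conjectured in \cite[Remark 1.7]{RS}. Such cut-offs have since been treated in \cite{FR}, so our contribution is the proof.
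\item Like \cite{RS}, we give no rate for $\eps_\tau$. Rates are obtained by other methods in \cite{LNZ}.
\end{enumerate}
\end{remark}

\subsection{Previously known results}
Focusing Gibbs measures with a mass cut-off go back to Lebowitz, Rose and Speer \cite{LRS} and to Bourgain \cite{Bou94}. In the defocusing case, Gibbs measures were derived from Bose gases by Lewin, Nam and Rougerie \cite{LNR} by a variational method, and by Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS17} by a perturbative one. Time-dependent correlations were treated in \cite{FKSS19}, and recently in two and three dimensions in \cite{NZZ}.

We know of three approaches to the results above. The original proof \cite{RS} expands the quantum state in powers of the interaction. It bounds the remainder by the Feynman--Kac formula and removes the cut-off from each coefficient by the Helffer--Sj\"ostrand formula and analytic continuation. It then invokes the diagrammatic estimates of \cite{FKSS17} and, for the dynamics, the Schwinger--Dyson expansion of \cite{FKSS19}. L\"u, Nam and Zhu \cite{LNZ} derive the focusing quintic measure from the variational principle, the quantum de Finetti theorem and a Berezin--Lieb inequality, and note that their strategy recovers the cubic measure. Farhat and Rout \cite{FR} keep the expansion of \cite{RS}, but identify its coefficients by Wigner measures and an induction, which avoids diagrams and allows sharp cut-offs. They also work with the quintic equation, and point out that the cubic and time-dependent cases are covered. For related one-dimensional results, see \cite{DR} on the canonical ensemble and \cite{AFPR} on the KMS condition.

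The closest in method is the work of Liang \cite{Liang1,Liang2}. Like ours, it starts from Glauber's representation \cite{Glauber} of the free state as a Gaussian average of coherent states. In \cite{Liang2}, this is combined with the Golden--Thompson inequality and relative entropy to treat renormalised defocusing interactions in two and three dimensions. We pass from the free to the interacting state by a commutator estimate instead.

\subsection{Main ideas of the proofs}
Suppose that $w$ is bounded. On the range of the cut-off, the annihilation field is a bounded operator. An approximate eigenvector of it is an approximate eigenvector of every $\Theta_\tau(\xi)$, with the classical value as eigenvalue (Lemma \ref{lem_eigen}). We use this one estimate three times.

First, we apply it to the coherent states that make up the free state, and find that the free state almost commutes with $\cW_\tau$. This alone implies that
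\begin{equation*}
\bigl\|\bigl(e^{-H_\tau}-e^{-\cW_\tau}e^{-H_{\tau,0}}\bigr)f(\cN_\tau)\bigr\|_1=o(Z_{\tau,0})\,;
\end{equation*}
see Lemma \ref{lem_factor}. This factorisation takes the place of both the perturbative expansion and the variational argument. It shows that the interacting state is close in trace norm to the same average of coherent states, reweighted by $F/z$.

Second, we evaluate observables in this average. The error depends on $\xi$ only through $p$ and $\|\xi\|$, so trace-class convergence of $\gamma_{\tau,p}$ is immediate.

Third, the estimate closes a Gr\"onwall inequality, which shows that approximate eigenvectors follow the NLS flow (Lemma \ref{lem_prop}). This replaces the Schwinger--Dyson expansion. It is a version of Hepp's coherent state method \cite{Hepp}: the quantity we control is essentially the number of fluctuations of Rodnianski and Schlein \cite{RoSch}, and is akin to Pickl's counting functional \cite{Pickl}.

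Unbounded potentials are reached by a diagonal argument, as in \cite{FKSS19,RS}. It requires two classical facts, the integrability of the Gibbs weight and the continuity of the flow in $w$, and we give short proofs of both. Beyond textbook material and the existence of $S_t$, the only result we quote without proof is the $L^4$ Strichartz estimate, which is needed only for Theorem \ref{thm_D}.

\subsection{Organisation of the paper}
Section \ref{sec_aux} collects notation and auxiliary facts. Theorem \ref{thm_A} is proved in Section \ref{sec_bounded}, Theorem \ref{thm_B} in Section \ref{sec_unbounded}, and Theorems \ref{thm_C} and \ref{thm_D} in Section \ref{sec_time}. Appendix \ref{app} contains the proof of a known operator inequality.

\section{Notation and auxiliary results}\label{sec_aux}

\subsection{Notation}
Scalar products are linear in the second argument. We write $\|\cdot\|$ for Hilbert space norms and operator norms, and $\|X\|_q=(\Tr|X|^q)^{1/q}$ for Schatten norms. The latter satisfy H\"older's inequality $\|XY\|_1\leq\|X\|_{1/s}\|Y\|_{1/(1-s)}$ for $0<s<1$.

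\subsection{Auxiliary results}

\subsubsection*{The law of the mass}
Write $\cN=\kappa^{-1}|\omega_0|^2+\cN'$, with $\cN'$ independent of $\omega_0$. We have $\mu(\cN'<y)>0$ for every $y>0$. Indeed, a sufficiently distant tail of the series for $\cN'$ is below $y/2$ with positive probability by Markov's inequality, and so, independently, is the sum of the other terms. Hence $\cN$ has the density $y\mapsto\E[\kappa e^{-\kappa(y-\cN')}\one_{\cN'<y}]$, which is positive on $(0,\infty)$. It follows that $z>0$, and that $f$ is almost surely continuous at $\cN$.

\subsubsection*{Commutators with fractional powers}
The next lemma is a commutator form of an inequality of Birman, Koplienko and Solomyak \cite{BKS}; see also \cite{Ando} and \cite[Lemma 2.4]{Ricard}. We prove it in Appendix \ref{app}.

\begin{lemma}\label{lem_BKS}
Let $\Gamma\geq0$ be trace class and let $V$ be self-adjoint with $\|V\|\leq M$. Then, for $0<s<1$,
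\begin{equation*}
\|[V,\Gamma^s]\|_{1/s}\leq M^{1-s}\bigl(2\,\|[V,\Gamma]\|_1\bigr)^s\,.
\end{equation*}
\end{lemma}

\subsubsection*{The Strichartz estimate}
There is a constant $C_0$ such that, on every interval $I=[t_0,t_1]$ of length at most $1$, the mild solution of $i\partial_tv=hv+G$ satisfies
\begin{equation}\label{Strichartz}
\sup_{t\in I}\|v_t\|+\|v\|_{L^4(I\times\T)}\leq C_0\bigl(\|v_{t_0}\|+\|G\|_{L^{4/3}(I\times\T)}\bigr)\,.
\end{equation}
For $G=0$ this is Zygmund's inequality \cite{Zygmund}. The general case follows by duality and the Christ--Kiselev lemma \cite{CK}; see also \cite{Bou93}.

\subsubsection*{A diagonal argument}
\begin{lemma}\label{lem_diag}
Let $\Delta_j(\tau,\eps)\geq0$ be nondecreasing in $j\geq1$, and suppose that $\lim_{\eps\to0}\limsup_{\tau\to\infty}\Delta_j(\tau,\eps)=0$ for every $j$. Then one can choose $\eps_\tau\to0$ so that $\Delta_j(\tau,\eps_\tau)\to0$ for every $j$.
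\end{lemma}
\begin{proof}
Pick $\eps(j)<1/j$ and $\tau_j\uparrow\infty$ with $\Delta_j(\tau,\eps(j))\leq1/j$ for all $\tau\geq\tau_j$. Set $\eps_\tau:=\eps(j)$ for $\tau_j\leq\tau<\tau_{j+1}$.
\end{proof}

\section{The time-independent problem for bounded potentials. Proof of Theorem \ref{thm_A}}\label{sec_bounded}

In this section $w\in L^\infty(\T)$. Let $\Pi_\tau$ be the orthogonal projection onto
\begin{equation*}
\cF_\tau:=\bigoplus_{n\leq K\tau}\mfh^{(n)}\,.
\end{equation*}
The Hamiltonians and the lifts $\Theta_\tau(\xi)$ preserve the particle number, and $f(\cN_\tau)$ vanishes on $\cF_\tau^\perp$. Unless stated otherwise, we therefore regard them as operators on $\cF_\tau$. The constant $Z_{\tau,0}$ remains the trace over all of $\cF$.

\subsection{Approximate eigenvectors}
Define $a:\cF_\tau\to\mfh\otimes\cF_\tau=L^2(\T;\cF_\tau)$ by $(a\psi)(x):=\varphi_\tau(x)\psi$. Explicitly,
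\begin{equation}\label{def_a}
(a\psi)^{(n)}(x;x_1,\dots,x_n)=\sqrt{\frac{n+1}{\tau}}\;\psi^{(n+1)}(x,x_1,\dots,x_n)\,.
\end{equation}
Since $a^*a=\cN_\tau$, we have $\|a\|\leq\sqrt K$. Let $a_j:=\one\otimes a$, viewed as a map from $\mfh^{\otimes(j-1)}\otimes\cF_\tau$ to $\mfh^{\otimes j}\otimes\cF_\tau$. If we extend $\xi$ by zero to $\mfh^{\otimes p}$, then \eqref{lift} reads
\begin{equation}\label{lift_a}
\Theta_\tau(\xi)=a_1^*\cdots a_p^*\,(\xi\otimes\one)\,a_p\cdots a_1\,.
\end{equation}
In particular, $\|\Theta_\tau(\xi)\|\leq K^p\|\xi\|$. For $\psi\in\cF_\tau$ and $u\in\mfh$, set
\begin{equation*}
d_\tau(\psi,u):=\|a\psi-u\otimes\psi\|+\tau^{-1/2}\,.
\end{equation*}

\begin{lemma}\label{lem_eigen}
Let $\psi\in\cF_\tau$ with $\|\psi\|\leq1$, let $u\in\mfh$, and put $R:=\max\{\sqrt K,\|u\|\}$. For every bounded operator $\xi$ on $\mfh^{(p)}$,
\begin{equation*}
\bigl\|\bigl(\Theta_\tau(\xi)-\langle u^{\otimes p},\xi\,u^{\otimes p}\rangle\bigr)\psi\bigr\|\leq2p\,R^{2p-1}\,\|\xi\|\,d_\tau(\psi,u)\,.
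\end{equation*}
\end{lemma}

\begin{proof}
Write $d=d_\tau(\psi,u)$. For $g\in\mfh$, the operator $Y:=\varphi_\tau(g)-\langle g,u\rangle$ on $\cF$ satisfies $\|Y\psi\|\leq\|g\|\,\|a\psi-u\otimes\psi\|$ by the Cauchy--Schwarz inequality. By \eqref{CCR},
\begin{equation*}
\|Y^*\psi\|^2=\|Y\psi\|^2+\tau^{-1}\|g\|^2\|\psi\|^2\leq d^2\|g\|^2\,.
\end{equation*}
Since $a^*(g\otimes\psi)=\Pi_\tau\varphi^*_\tau(g)\psi$, this gives
\begin{equation}\label{creation}
\|a^*(g\otimes\psi)-\langle u,g\rangle\psi\|=\|\Pi_\tau Y^*\psi\|\leq d\,\|g\|\,.
\end{equation}
Define $c_j:\mfh^{\otimes(j-1)}\to\mfh^{\otimes j}$ by $c_j\eta:=\eta\otimes u$. For $\eta\in\mfh^{\otimes(j-1)}$ and $\eta'\in\mfh^{\otimes j}$, we have
\begin{equation*}
\|a_j(\eta\otimes\psi)-(c_j\eta)\otimes\psi\|\leq d\,\|\eta\|\,,\qquad
\|a_j^*(\eta'\otimes\psi)-(c_j^*\eta')\otimes\psi\|\leq d\,\|\eta'\|\,.
\end{equation*}
The first bound holds by the definition of $d$. For the second, take $g=\eta'(x_1,\dots,x_{j-1},\cdot)$ in \eqref{creation}, square, and integrate.

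Now apply \eqref{lift_a} to $\psi$ and, working from right to left, replace each $a_j$ by $c_j\otimes\one$ and each $a_j^*$ by $c_j^*\otimes\one$. All these operators have norm at most $R$, so each of the $2p$ replacements costs at most $R^{2p-1}\|\xi\|\,d$. The resulting vector is $\langle u^{\otimes p},\xi u^{\otimes p}\rangle\psi$.
\end{proof}

\subsection{The free state}
For $g\in\mfh$, let $\cE(g):=\bigoplus_{n\geq0}g^{\otimes n}/\sqrt{n!}\in\cF$, so that $\langle\cE(g),\cE(g')\rangle=e^{\langle g,g'\rangle}$. Put $n_k:=(e^{\lambda_k/\tau}-1)^{-1}\leq\tau/\lambda_k$. With the same variables $\omega_k$ as in $\varphi$, define the random vectors
\begin{equation*}
v_\tau:=\sum_{k\in\Z}\sqrt{\frac{n_k}{\tau}}\,\omega_k\,e_k\,,\qquad
\Omega_\tau:=e^{-\tau\|v_\tau\|^2/2}\,\cE(\sqrt\tau\,v_\tau)\,,\qquad
\psi_\tau:=\Pi_\tau\Omega_\tau\,.
\end{equation*}
Thus $\Omega_\tau$ is a normalised coherent state and $\|\psi_\tau\|\leq1$. We abbreviate $D_\tau:=d_\tau(\psi_\tau,\varphi)$.

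\begin{lemma}\label{lem_free}
On $\cF_\tau$ we have
\begin{equation}\label{Glauber}
\Gamma_\tau:=Z_{\tau,0}^{-1}\,e^{-H_{\tau,0}}=\E\bigl[\proj{\psi_\tau}\bigr]\,.
\end{equation}
Moreover, almost surely as $\tau\to\infty$,
\begin{equation}\label{limits}
D_\tau\to0\,,\qquad\bigl\|\bigl(f(\cN_\tau)-f(\cN)\bigr)\psi_\tau\bigr\|\to0\,,\qquad
\bigl(1-\|\psi_\tau\|^2\bigr)\one_{\cN<K}\to0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $g,g'$ be trigonometric polynomials with coefficients $g_k,g'_k$. A Gaussian integration gives
\begin{align*}
\E\bigl[\langle\cE(g),\Omega_\tau\rangle\langle\Omega_\tau,\cE(g')\rangle\bigr]
&=\prod_k\E\exp\Bigl(-n_k|\omega_k|^2+\sqrt{n_k}\,\bigl(\overline{g_k}\,\omega_k+\overline{\omega_k}\,g_k'\bigr)\Bigr)\\
&=\prod_k\frac1{1+n_k}\exp\Bigl(\frac{n_k}{1+n_k}\,\overline{g_k}\,g'_k\Bigr)\,.
\end{align*}
Here $n_k/(1+n_k)=e^{-\lambda_k/\tau}$ and $\prod_k(1+n_k)=Z_{\tau,0}$. On $\cF$ we have $e^{-H_{\tau,0}}\cE(g')=\cE(e^{-h/\tau}g')$, so the product equals $Z_{\tau,0}^{-1}\langle\cE(g),e^{-H_{\tau,0}}\cE(g')\rangle$. The vectors $\cE(g)$ span a dense subspace. Hence $\E[\proj{\Omega_\tau}]=Z_{\tau,0}^{-1}e^{-H_{\tau,0}}$ on $\cF$, and multiplying by $\Pi_\tau$ on both sides gives \eqref{Glauber}.

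Since $n_k/\tau$ tends to $1/\lambda_k$ from below, $v_\tau\to\varphi$ in $\mfh$ whenever $\cN<\infty$. The numbers $\|\Omega_\tau^{(n)}\|^2$, $n\geq0$, form a Poisson distribution with mean $\tau\|v_\tau\|^2$. Under it, $n/\tau$ has mean $\|v_\tau\|^2\to\cN$ and variance $\|v_\tau\|^2/\tau\to0$. As $f$ is bounded and almost surely continuous at $\cN$, the second and third limits in \eqref{limits} follow from Chebyshev's inequality.

For the first limit, let $N:=\lfloor K\tau\rfloor$. By \eqref{def_a},
\begin{equation*}
a\psi_\tau-v_\tau\otimes\psi_\tau=-v_\tau\otimes\Omega_\tau^{(N)}\,.
\end{equation*}
A Poisson distribution of any mean gives the point $N$ a mass of at most $e^{-N}N^N/N!\leq N^{-1/2}$. Therefore $D_\tau\leq\|v_\tau-\varphi\|+N^{-1/4}\|v_\tau\|+\tau^{-1/2}\to0$.
\end{proof}

\subsection{The interacting state}
The following lemma is a stable version of the identity $e^{-A-V}=e^{-V}e^{-A}$ for commuting operators. It involves only the commutator of $V$ with $e^{-A}$, which is why we need no regularity of $w$.

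\begin{lemma}\label{lem_factor}
Let $A$ and $V$ be self-adjoint. Suppose that $\|V\|\leq M$ and that $\Gamma:=e^{-A}$ satisfies $\Tr\Gamma\leq1$. Then
\begin{equation*}
\|e^{-A-V}-e^{-V}\Gamma\|_1\leq e^M\int_0^1ds\,M^{1-s}\bigl(2\,\|[V,\Gamma]\|_1\bigr)^s\,.
\end{equation*}
\end{lemma}

\begin{proof}
The operators $A$ and $A+V$ are bounded below and have the same domain. The function $s\mapsto e^{-sV}e^{-sA}e^{-(1-s)(A+V)}$ is strongly continuous on $[0,1]$ and differentiable on $(0,1)$. Integrating its derivative gives
\begin{equation*}
e^{-A-V}-e^{-V}\Gamma=\int_0^1ds\,e^{-sV}\,[V,\Gamma^s]\,e^{-(1-s)(A+V)}\,.
\end{equation*}
By the min-max principle, $\Tr e^{-A-V}\leq e^M$. By H\"older's inequality, the trace norm of the integrand is therefore at most
\begin{equation*}
e^{sM}\,\|[V,\Gamma^s]\|_{1/s}\,\bigl(\Tr e^{-A-V}\bigr)^{1-s}\leq e^M\,\|[V,\Gamma^s]\|_{1/s}\,.
\end{equation*}
We conclude by Lemma \ref{lem_BKS}.
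\end{proof}

\begin{proposition}\label{prop_state}
As $\tau\to\infty$,
\begin{equation*}
\Bigl\|Z_{\tau,0}^{-1}\,e^{-H_\tau}f(\cN_\tau)-\E\bigl[F\,\proj{\psi_\tau}\bigr]\Bigr\|_1\to0\,.
\end{equation*}
\end{proposition}

\begin{proof}
Let $M:=\frac12K^2\|w\|_{L^\infty}$. Then $\|\cW_\tau\|\leq M$, and $|\cW|\leq M$ whenever $f(\cN)\neq0$. Lemma \ref{lem_eigen} with $\xi=\frac12W$ and \eqref{limits} show that
\begin{equation}\label{W_eigen}
\|(\cW_\tau-\cW)\psi_\tau\|\to0\quad\text{almost surely}\,.
\end{equation}
The commutator $[\cW_\tau,\proj{\psi_\tau}]$ is unchanged if we subtract the real number $\cW$ from $\cW_\tau$. Hence, by \eqref{Glauber}, \eqref{W_eigen} and dominated convergence,
\begin{equation*}
\|[\cW_\tau,\Gamma_\tau]\|_1\leq2\,\E\min\bigl\{M,\|(\cW_\tau-\cW)\psi_\tau\|\bigr\}\to0\,.
\end{equation*}
We apply Lemma \ref{lem_factor} on $\cF_\tau$ with $A=H_{\tau,0}+\log Z_{\tau,0}$ and $V=\cW_\tau$, and multiply by $f(\cN_\tau)$. By \eqref{Glauber}, this gives, in trace norm,
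\begin{equation*}
Z_{\tau,0}^{-1}\,e^{-H_\tau}f(\cN_\tau)=\E\bigl[e^{-\cW_\tau}f(\cN_\tau)\,\proj{\psi_\tau}\bigr]+o(1)\,.
\end{equation*}
It remains to replace $e^{-\cW_\tau}f(\cN_\tau)$ by $F$. The function $e^{-y}$ has Lipschitz constant $e^M$ on $[-M,M]$, so the spectral theorem yields
\begin{multline*}
\bigl\|\bigl(e^{-\cW_\tau}f(\cN_\tau)-F\bigr)\psi_\tau\bigr\|\\
\leq e^M\bigl\|\bigl(f(\cN_\tau)-f(\cN)\bigr)\psi_\tau\bigr\|+e^Mf(\cN)\,\|(\cW_\tau-\cW)\psi_\tau\|\,.
\end{multline*}
The right-hand side is at most $e^M(1+2M)$ and tends to zero almost surely, by \eqref{limits} and \eqref{W_eigen}. So its expectation tends to zero.
\end{proof}

\subsection{Convergence of correlation functions}
\begin{corollary}\label{cor_transfer}
We have $\cZ_\tau\to z$. Moreover, there are numbers $r_\tau\to0$ with the following property. If an operator $\cA$ on $\cF_\tau$, a random variable $X$ and a constant $C$ satisfy
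\begin{equation}\label{hyp}
\|\cA\|\leq C\,,\qquad|X|\leq C\,,\qquad\|(\cA-X)\psi_\tau\|\leq CD_\tau\qquad\text{on }\{\cN<K\}\,,
\end{equation}
then $|\rho_\tau(\cA)-\rho(X)|\leq Cr_\tau$.
\end{corollary}

\begin{proof}
The weight $F$ is bounded and vanishes outside $\{\cN<K\}$. Taking the trace in Proposition \ref{prop_state} and using \eqref{limits}, we get $\cZ_\tau=\E[F\|\psi_\tau\|^2]+o(1)\to z$. Since $z>0$, the proposition now shows that the trace distance $r'_\tau$ between the density matrix of $\rho_\tau$ and $\rho(\proj{\psi_\tau})$ tends to zero. By \eqref{hyp},
\begin{align*}
|\rho_\tau(\cA)-\rho(X)|&\leq Cr'_\tau+\rho\bigl(|\langle\psi_\tau,\cA\psi_\tau\rangle-X|\bigr)\\
&\leq C\Bigl(r_\tau'+\rho\bigl(D_\tau+1-\|\psi_\tau\|^2\bigr)\Bigr)\,.
\end{align*}
Let $r_\tau$ be the last bracket. On $\{\cN<K\}$ we have $D_\tau\leq2\sqrt K+1$, so $r_\tau\to0$ by \eqref{limits} and dominated convergence.
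\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
The partition functions converge by Corollary \ref{cor_transfer}. By Lemma \ref{lem_eigen}, the pair $\cA=\Theta_\tau(\xi)$, $X=\Theta(\xi)$ satisfies \eqref{hyp} with $C=2pK^p\|\xi\|$. Hence
\begin{equation*}
\|\gamma_{\tau,p}-\gamma_p\|_1=\sup_{\|\xi\|\leq1}\bigl|\rho_\tau(\Theta_\tau(\xi))-\rho(\Theta(\xi))\bigr|\leq2pK^p\,r_\tau\to0\,.\qedhere
\end{equation*}
\end{proof}

\section{The time-independent problem for unbounded potentials. Proof of Theorem \ref{thm_B}}\label{sec_unbounded}

Let $w$ and $w^\eps$ be as in Assumption \ref{ass_w}. In both cases $\widehat{w^\eps}(k)\to\widehat w(k)$ for every $k$, and $\beta:=\sup_\eps\|w^\eps\|_{L^1}$ is finite once we restrict to small $\eps$. By Plancherel's theorem and dominated convergence, every $g\in L^2(\T)$ satisfies
\begin{equation}\label{conv}
\|w^\eps*g\|\leq\beta\|g\|\,,\qquad\|w*g\|\leq\beta\|g\|\,,\qquad\lim_{\eps\to0}\|(w^\eps-w)*g\|=0\,.
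\end{equation}
We use nothing else about the approximation, so the two cases are treated together.

\subsection{Integrability of the Gibbs weight}
The following fact is known from \cite{LRS,Bou94}. For the quartic nonlinearity, one frequency splitting and Jensen's inequality suffice to prove it.

\begin{lemma}\label{lem_int}
For every $c>0$, we have $\E\bigl[e^{c\|\varphi\|_{L^4}^4}\,\one_{\cN\leq K}\bigr]<\infty$.
\end{lemma}

\begin{proof}
Choose $\Lambda\in\N$ so large that $\sigma:=\sum_{|k|>\Lambda}\lambda_k^{-1}<(8cK)^{-1}$. Write $\varphi=\varphi_\leq+\varphi_>$, where $\varphi_\leq$ contains the frequencies $|k|\leq\Lambda$. Suppose that $\cN\leq K$. Then $\|\varphi_\leq\|_{L^\infty}^2\leq(2\Lambda+1)K$, and hence
\begin{equation*}
\|\varphi\|_{L^4}^4\leq8(2\Lambda+1)K^2+8\|\varphi_>\|_{L^4}^4\,.
\end{equation*}
The measure $K^{-1}|\varphi_>(x)|^2\,dx$ has mass at most $1$. The function $e^y-1$ is convex and vanishes at $0$, so Jensen's inequality applies and gives
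\begin{equation*}
e^{8c\|\varphi_>\|_{L^4}^4}-1\leq\frac1K\int dx\,|\varphi_>(x)|^2\,e^{8cK|\varphi_>(x)|^2}\,.
\end{equation*}
For each $x$, the variable $|\varphi_>(x)|^2$ is exponentially distributed with mean $\sigma$. The right-hand side thus has expectation $K^{-1}\sigma(1-8cK\sigma)^{-2}<\infty$.
\end{proof}

\subsection{Removing the approximation}
By \eqref{conv} with $g=|\varphi|^2$, we have $\cW^\eps\to\cW$ almost surely, and $|\cW^\eps|,|\cW|\leq\frac\beta2\|\varphi\|^4_{L^4}$. Lemma \ref{lem_int} and dominated convergence show that $z<\infty$ and that $F^\eps\to F$ in $L^1(\mu)$. Consequently, as $\eps\to0$,
\begin{equation}\label{TV}
z^\eps\to z\,,\qquad \chi_\eps:=\E\Bigl|\frac{F^\eps}{z^\eps}-\frac Fz\Bigr|\to0\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Both weights vanish outside $\{\cN<K\}$, so $\|\gamma_p^\eps-\gamma_p\|_1\leq K^p\chi_\eps$. By Theorem \ref{thm_A} for each $w^\eps$ and by \eqref{TV}, Lemma \ref{lem_diag} applies to
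\begin{equation*}
\Delta_j(\tau,\eps):=|\cZ^\eps_\tau-z|+\sum_{p=1}^j\|\gamma^\eps_{\tau,p}-\gamma_p\|_1\,.\qedhere
\end{equation*}
\end{proof}

\section{The time-dependent problem}\label{sec_time}

\subsection{Bounded potentials. Proof of Theorem \ref{thm_C}}
We return to the setting of Section \ref{sec_bounded}.

\begin{lemma}\label{lem_prop}
Let $\psi\in\cF_\tau$ and $u\in\mfh$ satisfy $\|\psi\|\leq1$ and $\|u\|^2\leq K$. For all $t\in\R$,
\begin{equation*}
d_\tau\bigl(e^{-it\tau H_\tau}\psi,S_tu\bigr)\leq e^{2K\|w\|_{L^\infty}|t|}\,d_\tau(\psi,u)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\psi(t):=e^{-it\tau H_\tau}\psi$ and $u_t:=S_tu$. Let $w_x$ be multiplication by $w(x-\cdot)$ on $\mfh$. On $\mfh\otimes\cF_\tau=L^2(\T;\cF_\tau)$, define
\begin{equation*}
L_0:=h\otimes\one+\one\otimes\tau H_\tau\,,\qquad(\cV\Phi)(x):=\Theta_\tau(w_x)\Phi(x)\,,\qquad L:=L_0+\cV\,.
\end{equation*}
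On $\mfh\otimes\mfh^{(n)}$, the bounded operator $\cV$ multiplies by $\frac1\tau\sum_{j=1}^nw(x-x_j)$. So $L$ acts there as the $(n+1)$-particle Hamiltonian $\tau H_\tau$ in the variables $x,x_1,\dots,x_n$. By \eqref{def_a}, it follows that $a\psi(t)=e^{-itL}a\psi$.

Since $u_t$ is a mild solution and $w$ is bounded, $e^{ith}u_t$ is continuously differentiable in $\mfh$, with derivative $-ie^{ith}(w*|u_t|^2)u_t$. Also, $e^{itL}e^{-itL_0}$ has the strong derivative $ie^{itL}\cV e^{-itL_0}$. Writing $e^{itL}(u_t\otimes\psi(t))=e^{itL}e^{-itL_0}(e^{ith}u_t\otimes\psi)$, we find
\begin{equation}\label{derivative}
\frac d{dt}\,e^{itL}\bigl(u_t\otimes\psi(t)-a\psi(t)\bigr)=ie^{itL}\Phi_t\,,
\end{equation}
where
\begin{equation*}
\Phi_t(x):=u_t(x)\,\bigl(\Theta_\tau(w_x)-\langle u_t,w_xu_t\rangle\bigr)\psi(t)\,.
\end{equation*}
Here we used $(w*|u_t|^2)(x)=\langle u_t,w_xu_t\rangle$. Lemma \ref{lem_eigen} with $p=1$, applied for each $x$, and $\|u_t\|^2\leq K$ give $\|\Phi_t\|\leq2K\|w\|_{L^\infty}\,d_\tau(\psi(t),u_t)$. We integrate \eqref{derivative} and apply Gr\"onwall's inequality.
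\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Put $\cA_i:=\Psi_\tau^{t_i}\Theta_\tau(\xi^i)$ and $X_i:=\Psi^{t_i}\Theta(\xi^i)$, and suppose that $\cN<K$. Then $\|\cA_i\|$ and $|X_i|$ are at most $K^{p_i}\|\xi^i\|$. By Lemmas \ref{lem_eigen} and \ref{lem_prop},
\begin{align*}
\|(\cA_i-X_i)\psi_\tau\|&=\bigl\|\bigl(\Theta_\tau(\xi^i)-X_i\bigr)e^{-it_i\tau H_\tau}\psi_\tau\bigr\|\\
&\leq2p_iK^{p_i}\|\xi^i\|\,e^{2K\|w\|_{L^\infty}|t_i|}\,D_\tau\,.
\end{align*}
The $X_i$ are scalars, so
\begin{equation*}
(\cA_1\cdots\cA_m-X_1\cdots X_m)\psi_\tau=\sum_{i=1}^mX_{i+1}\cdots X_m\;\cA_1\cdots\cA_{i-1}(\cA_i-X_i)\psi_\tau\,.
\end{equation*}
For $|\bq|\leq j$, the pair $\cA=\cA_1\cdots\cA_m$, $X=X_1\cdots X_m$ therefore satisfies \eqref{hyp} with a constant depending only on $j$, $K$ and $\|w\|_{L^\infty}$. The claim follows from Corollary \ref{cor_transfer}.
\end{proof}

\subsection{Unbounded potentials. Proof of Theorem \ref{thm_D}}
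We need the continuity of the flow in the potential. For more regular data, this was shown in \cite{FKSS19,RS} by means of $X^{s,b}$ spaces.

\begin{lemma}\label{lem_flow}
Under Assumption \ref{ass_w}, for every $u_0\in\mfh$ and $T>0$,
\begin{equation*}
\lim_{\eps\to0}\,\sup_{|t|\leq T}\|S_t^\eps u_0-S_tu_0\|=0\,.
\end{equation*}
\end{lemma}

\begin{proof}
By time reversal, it suffices to consider $t\geq0$. Put $u_t:=S_tu_0$ and $v_t:=S_t^\eps u_0-u_t$. Then $v$ is a mild solution of $i\partial_tv=hv+G$, with
\begin{equation*}
G=\bigl((w^\eps-w)*|u|^2\bigr)u+\Bigl[(w^\eps*|u+v|^2)(u+v)-(w^\eps*|u|^2)u\Bigr]\,.
\end{equation*}
The square bracket is a sum of seven terms $(w^\eps*(g_1\overline{g_2}))g_3$, where each $g_i$ is $u$ or $v$ and at least one is $v$. By \eqref{conv} and H\"older's inequality, the space-time $L^{4/3}$ norm of such a term is at most $\beta\prod_i\|g_i\|_{L^4}$.

Fix $\alpha>0$ with $7C_0\beta\alpha^2\leq\frac12$. Divide $[0,T]$ into finitely many intervals $I=[t_0,t_1]$ of length at most $1$ such that $\|u\|_{L^4(I\times\T)}\leq\alpha$. This division does not depend on $\eps$. By induction, it suffices to show that $\|v_{t_0}\|\to0$ implies $\sup_{t\in I}\|v_t\|\to0$. Assuming the former, \eqref{conv} and dominated convergence in time give
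\begin{equation*}
\theta_\eps:=\|v_{t_0}\|+\alpha\,\bigl\|(w^\eps-w)*|u|^2\bigr\|_{L^2(I\times\T)}\to0\,.
\end{equation*}
The function $y(t):=\|v\|_{L^4([t_0,t]\times\T)}$ is continuous on $I$ and vanishes at $t_0$. Whenever $y(t)\leq\alpha$, the estimate \eqref{Strichartz} on $[t_0,t]$ yields
\begin{equation*}
\|v_t\|+y(t)\leq C_0\bigl(\theta_\eps+7\beta\alpha^2y(t)\bigr)\leq C_0\theta_\eps+\tfrac12y(t)\,.
\end{equation*}
Once $2C_0\theta_\eps<\alpha$, the function $y$ cannot reach $\alpha$. Hence $\|v_t\|\leq C_0\theta_\eps$ on all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_D}]
On the ball $\|u\|^2\leq K$, the function $u\mapsto\langle u^{\otimes p},\xi u^{\otimes p}\rangle$ is bounded by $K^p\|\xi\|$ and has Lipschitz constant at most $2pK^p\|\xi\|$. Both flows preserve this ball. Thus, with a constant $C_j$ depending only on $j$ and $K$,
\begin{equation*}
\sup_{|\bq|\leq j}|\cQ^\eps(\bq)-\cQ(\bq)|\leq C_j\,\chi_\eps+C_j\,\rho\Bigl(\sup_{|t|\leq j}\|S^\eps_t\varphi-S_t\varphi\|\Bigr)\,.
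\end{equation*}
The right-hand side tends to zero as $\eps\to0$, by \eqref{TV}, Lemma \ref{lem_flow} and dominated convergence. Together with Theorem \ref{thm_C} for each $w^\eps$, this allows us to apply Lemma \ref{lem_diag} to $\Delta_j(\tau,\eps):=\sup_{|\bq|\leq j}|\cQ_\tau^\eps(\bq)-\cQ(\bq)|$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem_BKS}}\label{app}
The argument is known; compare \cite{Ando,Ricard}. It rests on Jensen's inequality and the operator monotonicity of $y\mapsto y^s$. Put $q:=1/s>1$.

\subsubsection*{Step 1}
For $X,Y\geq0$ with $\Tr(X+Y)^q<\infty$, we have McCarthy's inequality \cite{McCarthy}
\begin{equation}\label{McC}
\Tr X^q+\Tr Y^q\leq\Tr(X+Y)^q\,.
\end{equation}
To see this, put $Z:=X+Y$ and write $X=Z^{1/2}DZ^{1/2}$ with $0\leq D\leq\one$. The operator $D^{1/2}ZD^{1/2}$ has the same nonzero eigenvalues as $X$; let $(g_j)$ be an orthonormal basis of its eigenvectors. Since $\|D^{1/2}g_j\|\leq1$, Jensen's inequality gives
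\begin{equation*}
\Tr X^q=\sum_j\langle D^{1/2}g_j,ZD^{1/2}g_j\rangle^q\leq\sum_j\langle D^{1/2}g_j,Z^qD^{1/2}g_j\rangle=\Tr(DZ^q)\,.
\end{equation*}
Likewise $\Tr Y^q\leq\Tr((\one-D)Z^q)$, and \eqref{McC} follows.

\subsubsection*{Step 2}
For trace-class operators $A,B\geq0$, we have
\begin{equation}\label{BKS}
\|A^s-B^s\|_q^q\leq\|A-B\|_1\,.
\end{equation}
Indeed, $C:=B+(A-B)_+$ dominates both $A$ and $B$, so $C^s$ dominates both $A^s$ and $B^s$. By the min-max principle and \eqref{McC} with $X=C^s-B^s$ and $Y=B^s$,
\begin{equation*}
\Tr(A^s-B^s)_+^q\leq\Tr(C^s-B^s)^q\leq\Tr C-\Tr B=\Tr(A-B)_+\,.
\end{equation*}
Adding the same bound with $A$ and $B$ exchanged gives \eqref{BKS}.

\subsubsection*{Step 3}
By homogeneity, we may take $M=1$. The Cayley transform $J:=\one-2i(V+i)^{-1}$ is unitary, and $[J,X]=2i(V+i)^{-1}[V,X](V+i)^{-1}$ for bounded $X$. Since $\|V+i\|\leq\sqrt2$ and $\|(V+i)^{-1}\|\leq1$, we have $\|[V,X]\|_r\leq\|[J,X]\|_r\leq2\|[V,X]\|_r$ for every $r\geq1$. By \eqref{BKS},
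\begin{equation*}
\|[V,\Gamma^s]\|_q\leq\|(J\Gamma J^*)^s-\Gamma^s\|_q\leq\|J\Gamma J^*-\Gamma\|_1^s\leq\bigl(2\,\|[V,\Gamma]\|_1\bigr)^s\,.
\end{equation*}
This proves Lemma \ref{lem_BKS}. \qed

\end{document}
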